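\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\bk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\GO}{G_\scO}
\newcommand{\GK}{G_\scK}
\newcommand{\Iu}{I_{\mathrm{u}}}
\newcommand{\pH}{{}^p\hspace{-1pt}\mathcal{H}}
\newcommand{\pr}{\mathrm{pr}}
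\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of the Iwahori--Whittaker equivalence]{A short proof of the Iwahori--Whittaker description of the Satake category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bezrukavnikov, Gaitsgory, Mirkovi\'c, Riche and Rider which identifies the Satake category with the category of Iwahori--Whittaker perverse sheaves on the affine Grassmannian. One argument covers modular, integral and $\ell$-adic coefficients. It rests on Artin's vanishing theorem and the dimension estimate for semi-infinite orbits. It does not use the geometric Casselman--Shalika formula, the decomposition theorem, or the highest weight structure of the Satake category; the last of these is recovered as an application.
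\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Iwahori--Whittaker model}

Consider a connected reductive group $G$ over an algebraically closed field $\F$ of characteristic $p>0$, with affine Grassmannian $\Gr=\GK/\GO$. Suppose that some cocharacter $\varsigma$ pairs to $1$ with every simple root. Fix a prime $\ell\neq p$. The coefficient ring $\bk$ may be a finite field of characteristic $\ell$, a finite extension of $\Ql$, or the ring of integers of such an extension, and it must contain a primitive $p$-th root of unity.

Attached to $\varsigma$ is a standard Iwahori--Whittaker perverse sheaf $\Delta_\varsigma$ on $\Gr$. The main theorem of~\cite{bgmrr} (Theorem~3.9 there) says that convolution with it is an equivalence
\[
\Phi^0:\Perv_{\GO}(\Gr,\bk)\simto\Perv_{\IW}(\Gr,\bk),\qquad \cF\mapsto\Delta_\varsigma\star\cF .
\]
This paper gives a simpler proof of that statement, in the same generality; see Theorem~\ref{thm:main}. There are three steps.
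\begin{enumerate}
\item The functor is both a $!$- and a $*$-direct image along an affine morphism, so it is exact.
\item By adjunction, full faithfulness reduces to the vanishing of certain top-degree cohomology groups inside the single semi-infinite orbit $S_0$. An irreducible component contributing to such a group would have $\GO$-stable closure, and it is too small for that.
\item Bott--Samelson resolutions provide enough tilting objects in the image. Every Iwahori--Whittaker perverse sheaf is the cohomology of a complex of these, so it lies in the image as well.
\end{enumerate}

\subsection{Relation with the original proof}

Besides the formalism of constructible sheaves and the basic geometry of orbits in affine flag varieties, we use two results: Artin's theorem on affine morphisms, and the Mirkovi\'c--Vilonen estimate recalled as Theorem~\ref{thm:mv}. The proof in~\cite{bgmrr} uses both of them, and in addition:
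\begin{itemize}
\item the geometric Casselman--Shalika formula of~\cite{fgv,np};
\item the semisimplicity of both categories in characteristic $0$, which comes from the decomposition theorem;
\item the results of~\cite[\S\S 8--10]{mv} on standard and projective objects of the Satake category, which give its highest weight structure;
\item the description of convolution by nearby cycles;
\item a comparison between the three rings of an $\ell$-modular triple.
\end{itemize}
None of these five ingredients is needed below.

The parity argument in step (3) goes back to Springer~\cite{springer}; see also~\cite{jmw}. Its use to produce Iwahori--Whittaker tilting objects is taken from~\cite[\S 4.3]{bgmrr}, where it is combined with the equivalence, over a field, to settle a conjecture of Juteau--Mautner--Williamson. We prove the form we need, and use it to establish the equivalence. The passage from tilting objects to arbitrary objects follows~\cite[\S 1.5]{bbm}, and step (1) is the argument of Bezrukavnikov--Braverman--Mirkovi\'c~\cite{bbrm}.

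\subsection{Relation with results on Mirkovi\'c--Vilonen cycles}

The geometric fact behind step (2) is that the Whittaker character is nonconstant on certain Mirkovi\'c--Vilonen cycles. Statements of this kind are due to Frenkel--Gaitsgory--Vilonen~\cite[Propositions~7.1.7 and~7.3.5]{fgv}, who also split the character according to the simple roots. A closely related result of Braverman--Gaitsgory~\cite[Theorem~3.1(2)]{bg} says that these cycles form a highest weight crystal; it is proved there by means of the geometric Satake equivalence.

Our Lemma~\ref{lem:vanishing} is the case of weight $0$ of~\cite[Lemma~3.10]{bgmrr}, which is deduced there from the Casselman--Shalika formula. The point of step (2) is that the familiar adjunction for convolution makes this one weight sufficient, and that for this weight a dimension count gives a direct proof. The count uses the stability of irreducible components under connected groups attached to parabolic subgroups, a standard device in the study of these cycles; see e.g.~\cite[\S 4.1]{bag}.

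\subsection{Relation with other versions of the equivalence}

For $\mathcal{D}$-modules the equivalence was known earlier~\cite{abbgm}. Sandvik~\cite{sandvik} has recently proved a Betti version. His proof is modelled on~\cite{abbgm}, and quotes the $\Ext$-vanishing between standard and costandard objects of the Satake category. Taylor~\cite[\S 5]{taylor} identifies the images of these objects in the Betti setting by reduction to complex coefficients, and Cass--van den Hove--Scholbach~\cite{chs} prove a motivic version. We consider only the \'etale setting of~\cite{bgmrr}.

\subsection{Application to standard objects}

In~\cite{bgmrr} the standard objects of the two categories are matched first, and the equivalence is deduced from this. We go in the opposite direction: the matching is a formal consequence of the equivalence, see Corollary~\ref{cor:standard}.

\section{Sheaves on the affine Grassmannian}

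\subsection{Notation}

We keep $\F$, $G$ and $\bk$ as in the introduction. Choose a Borel subgroup $B\subset G$, with unipotent radical $U$ and maximal torus $T$. The positive roots are those of $U$, and $2\rho$ is their sum. For each positive root $\alpha$ we fix an isomorphism $u_\alpha:\Ga\simto U_\alpha$ onto the root subgroup.

We write $\bX^\vee\supset\bX^\vee_+\supset\bX^\vee_{++}$ for the sets of all, dominant, and strictly dominant cocharacters of $T$. Thus $\bX^\vee_{++}=\bX^\vee_++\varsigma$. The relation $\mu\preceq\lambda$ means that $\lambda-\mu$ is a sum of positive coroots. For $\mu\in\bX^\vee$ we put
\[
d_\mu=\langle\mu,2\rho\rangle,\qquad\text{and}\qquad d=d_\varsigma .
\]
If $\mu\preceq\lambda$, then $d_\mu\equiv d_\lambda\pmod 2$.

\subsection{Orbits}

Put $\scK=\F(\!(z)\!)$ and $\scO=\F[\![z]\!]$. The loop group and the arc group of a group $H$ are written $H_\scK$ and $H_\scO$. Let $I$ and $\Iu$ be the preimages of $B$ and $U$ in $\GO$, and let $\Fl=\GK/I$. Through the point $L_\mu=z^\mu\GO$ of $\Gr$ pass the three orbits
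\[
\Gr^\mu=\GO\cdot L_\mu,\qquad X_\mu=\Iu\cdot L_\mu,\qquad S_\mu=U_\scK\cdot L_\mu .
\]
Each of the families $(\Gr^\lambda)_{\lambda\in\bX^\vee_+}$, $(X_\mu)_{\mu\in\bX^\vee}$ and $(S_\mu)_{\mu\in\bX^\vee}$ is a partition of $\Gr$, and each $X_\mu$ is an affine space.

Let $\lambda$ be dominant. The orbit $\Gr^\lambda$ has dimension $d_\lambda$ and connected stabilizers, and $X_\lambda$ is open and dense in it. Its closure is the union of the $\Gr^\mu$ with $\mu$ dominant and $\mu\preceq\lambda$. We write $j_\lambda$ for its inclusion.

Order the positive roots by increasing height, and set
\[
V=\Bigl\{\,\prod_{\alpha>0}u_\alpha(f_\alpha)\ :\ f_\alpha\in\F[z],\ \deg f_\alpha<\langle\varsigma,\alpha\rangle\Bigr\}\subset U_\scO .
\]
This is an affine space of dimension $d$, stable under conjugation by $T$. The map $v\mapsto vL_\varsigma$ is an isomorphism $V\simto X_\varsigma$; see~\cite[Lemme~2.2]{np}.

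The following is contained in~\cite[Theorem~3.2 and its proof]{mv}; see also~\cite[\S 5.3]{zhu}.

\begin{thm}[Mirkovi\'c--Vilonen]
\label{thm:mv}
Let $\lambda\in\bX^\vee_+$ and $\mu\in\bX^\vee$. If $S_\mu\cap\Gr^\lambda$ is nonempty, then $\mu\preceq\lambda$ and
$\dim(S_\mu\cap\Gr^\lambda)\le\langle\lambda+\mu,\rho\rangle$.
Moreover $S_\lambda\cap\Gr^\lambda=U_\scO\cdot L_\lambda$.
\end{thm}

\subsection{Categories of sheaves}

All sheaves are \'etale $\bk$-sheaves, all functors are derived, and from now on $\bk$ is omitted from the names of categories. Objects of $\Db_c(\Gr)$ and $\Db_{\GO}(\Gr)$ are supported on subvarieties of finite type. We write $\delta$ for the skyscraper sheaf at $L_0$, and $g\cM$ for the direct image of a complex $\cM$ under $g\in\GK$.

The symbol $\Hom$ always refers to the non-equivariant derived category. As $\GO$ is connected, $\Perv_{\GO}(\Gr)$ is a full subcategory of $\Db_c(\Gr)$. As the stabilizers are connected, the cohomology sheaves of $j_\lambda^*\cF$ and $j_\lambda^!\cF$ are constant for every $\cF$ in $\Db_{\GO}(\Gr)$.

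We use Artin's theorem in the following form: if $a$ is an affine morphism, then $a_*$ is right t-exact and $a_!$ is left t-exact for the perverse t-structure~\cite[\S\S 4.0--4.1]{bbd}.

\subsection{Convolution and its adjoint}

Define $\pr,m:\GK\times^{\GO}\Gr\to\Gr$ by $\pr[g,x]=gL_0$ and $m[g,x]=gx$. The pair $(\pr,m)$ is an isomorphism onto $\Gr\times\Gr$. For $\cF$ in $\Db_{\GO}(\Gr)$, let $\widetilde\cF$ be the descent of $\underline{\bk}\boxtimes\cF$ from $\GK\times\Gr$, so that its stalk at $[g,x]$ is $\cF_x$. The convolution of $\cM\in\Db_c(\Gr)$ with $\cF$ is
\[
\cM\star\cF=m_!\bigl(\pr^*\cM\otimes\widetilde\cF\bigr).
\]
Here $m$ is proper on the support. We have $\delta\star\cF\cong\cF$, $\cM\star\delta\cong\cM$, and $(g\cM)\star\cF\cong g(\cM\star\cF)$.

The next lemma is a form of the semismallness of convolution~\cite{lusztig,mv}.

\begin{lem}
\label{lem:adjoint}
Let $\cF,\cG\in\Perv_{\GO}(\Gr)$, and let $Z\subset\Gr$ be a closed finite union of $\GO$-orbits. There is a $\GO$-equivariant complex $\cA$ on $Z$ such that
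\[
\Hom(\cM,\cA)\cong\Hom(\cM\star\cF,\cG)
\]
naturally in $\cM\in\Db_c(Z)$. For each orbit $\Gr^\lambda\subset Z$ with $\lambda$ dominant, $j_\lambda^!\cA$ lies in degrees $\ge-d_\lambda$.
\end{lem}

\begin{proof}
Restrict $\pr$ and $m$ to the projective variety of those $[g,x]$ with $gL_0\in Z$ and $x\in\operatorname{supp}\cF$. By adjunction, $\cA=\pr_*R\mathcal{H}om(\widetilde\cF,m^!\cG)$ has the first property.

Suppose that the lowest nonzero cohomology sheaf of $j_\lambda^!\cA$ is in degree $i$. This sheaf is constant, so
\[
0\neq\mathsf{H}^i(\Gr^\lambda,j_\lambda^!\cA)=\Hom\bigl((j_{\lambda!}\underline\bk)\star\cF,\cG[i]\bigr).
\]
It is therefore enough to show that $(j_{\lambda!}\underline\bk)\star\cF$ lies in perverse degrees $\le d_\lambda$. By equivariance, this means that for antidominant $\nu$ its stalk at $L_\nu$ lies in degrees $\le d_\lambda+d_\nu$.

That stalk is the compactly supported cohomology of $\widetilde\cF$ on a finite disjoint union of locally closed pieces
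\[
\{[g,x]\ :\ gL_0\in S_\eta\cap\Gr^\lambda,\ x\in\Gr^\mu,\ gx=L_\nu\},\qquad\eta\in\bX^\vee,\ \mu\in\bX^\vee_+ .
\]
A point of such a piece can be written with $g\in U_\scK z^\eta$, and then $x\in S_{\nu-\eta}\cap\Gr^\mu$. So if the piece is nonempty, Theorem~\ref{thm:mv} gives $\langle\mu+\nu-\eta,\rho\rangle\ge0$. The map $\pr$ embeds the piece in $S_\eta\cap\Gr^\lambda$, so its dimension is at most $\langle\lambda+\eta,\rho\rangle\le\langle\lambda+\mu+\nu,\rho\rangle$. On it, $\widetilde\cF$ lies in degrees $\le-d_\mu$. Hence it contributes only in degrees $\le d_\lambda+d_\nu$.
\end{proof}

\section{From spherical to Iwahori--Whittaker sheaves}

\subsection{Iwahori--Whittaker complexes}
\label{ss:IW}

Fix a nontrivial character $\psi:\F_p\to\bk^\times$. The associated Artin--Schreier local system $\cL_\psi$ on $\Ga$ satisfies
\begin{equation}
\label{eqn:AS}
R\Gamma_c(\Ga,\cL_\psi)=0,\qquad\text{hence}\qquad R\Gamma_c(\Gm,\cL_\psi)\cong\bk[-1].
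\end{equation}
Let $\chi:\Iu\to U\to\Ga$ be the homomorphism with $\chi(u_\alpha(t))=t$ for $\alpha$ simple, and $\chi(u_\alpha(t))=0$ for the other positive roots.

Let $P\supset I$ be a parahoric subgroup. The category $\Db_\IW(\GK/P)$ consists of the complexes $\cM$ whose pullback under the action map of $\Iu$ is isomorphic to $\chi^*\cL_\psi\boxtimes\cM$. It is a full triangulated subcategory of $\Db_c(\GK/P)$ and inherits the perverse t-structure, whose heart is written $\Perv_\IW(\GK/P)$. The defining condition is preserved by direct and inverse images along equivariant maps, and Verdier duality replaces $\psi$ by $\psi^{-1}$. See~\cite[Appendix~A]{ar} for this formalism.

Every $\Iu$-orbit in $\GK/P$ contains a $T$-fixed point $y$. The stabilizer $J_y\subset\Iu$ is connected, and is topologically generated by $T_\scO\cap\Iu$ and the affine root subgroups that it contains. There are thus two cases.
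\begin{itemize}
\item[(a)] $J_y$ contains $U_\alpha$ for a simple root $\alpha$. Then $\cM_y=0$ for all $\cM$ in $\Db_\IW(\GK/P)$: restrict the equivariance isomorphism to $U_\alpha\times\{y\}$ and apply~\eqref{eqn:AS}.
\item[(b)] $\chi$ vanishes on $J_y$.
\end{itemize}

The point $L_\mu\in\Gr$ is in case (b) exactly when $\mu\in\bX^\vee_{++}$. Then $\chi^*\cL_\psi$ descends to a local system $\cL_\mu$ on $X_\mu$, and every Iwahori--Whittaker complex on $X_\mu$ is the tensor product of $\cL_\mu$ with a constant complex. The \emph{standard} and \emph{costandard} objects $\Delta_\mu$ and $\nabla_\mu$ are the $!$- and $*$-extensions of $\cL_\mu[d_\mu]$ to $\Gr$. Since $X_\mu$ is an affine space, they are perverse~\cite[Corollaire~4.1.3]{bbd}, and adjunction gives
\begin{equation}
\label{eqn:orthogonal}
\Hom(\Delta_\mu,\nabla_\nu[n])=0\qquad\text{for all $\mu,\nu\in\bX^\vee_{++}$ and $n\neq0$.}
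\end{equation}
An object of $\Perv_\IW(\Gr)$ is \emph{tilting} if it has a finite filtration by standard objects and one by costandard objects.

If $\mu\in\bX^\vee_{++}$, then $\mu-\varsigma$ is dominant, so $\dim X_\mu\ge\dim X_\varsigma$. All the orbits in the boundary of $X_\varsigma$ are therefore in case (a), and
\begin{equation}
\label{eqn:clean}
\Delta_\varsigma\simto\nabla_\varsigma .
\end{equation}

\subsection{Statement}

Define $\Phi:\Db_{\GO}(\Gr)\to\Db_\IW(\Gr)$ by $\Phi(\cF)=\Delta_\varsigma\star\cF$.

\begin{lem}
\label{lem:Phi}
Let $\cF\in\Db_{\GO}(\Gr)$.
\begin{enumerate}
\item\label{it:exact} If $\cF$ is perverse, so is $\Phi(\cF)$. Thus $\Phi$ is t-exact.
\item\label{it:adj} For $\cM\in\Db_\IW(\Gr)$ we have $\Hom(\cM,\Phi(\cF))\cong\Hom(z^{-\varsigma}\cM[-d],\cF)$, naturally in $\cF$.
\item\label{it:stalk} Let $\lambda\in\bX^\vee_+$, and suppose that $\cF$ vanishes on $\Gr^\nu$ for all dominant $\nu\succ\lambda$. Then $\Phi(\cF)_{L_{\lambda+\varsigma}}\cong\cF_{L_\lambda}[d]$, naturally in $\cF$.
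\item\label{it:support} For $\lambda\in\bX^\vee_+$, the complex $\cF$ is supported on $\overline{\Gr^\lambda}$ if and only if $\Phi(\cF)$ is supported on $\overline{X_{\lambda+\varsigma}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $V$ with $X_\varsigma$, and $V\times\Gr$ with $\pr^{-1}(X_\varsigma)$ by $(v,x)\mapsto[vz^\varsigma,x]$. Then $m$ becomes
\[
a:V\times\Gr\to\Gr,\qquad a(v,x)=vz^\varsigma x .
\]
By~\eqref{eqn:clean} and the K\"unneth formula, $\pr^*\Delta_\varsigma\otimes\widetilde\cF$ is both the $!$- and the $*$-extension of its restriction to $V\times\Gr$. Hence
\begin{equation}
\label{eqn:Phi}
\Phi(\cF)\cong a_!(\cL_\varsigma[d]\boxtimes\cF)\cong a_*(\cL_\varsigma[d]\boxtimes\cF).
\end{equation}

\eqref{it:exact} The map $a$ is affine, since it differs from the second projection by an automorphism of $V\times\Gr$. The complex $\cL_\varsigma[d]\boxtimes\cF$ is perverse, so the claim follows from~\eqref{eqn:Phi} and Artin's theorem.

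\eqref{it:adj} Equivariance gives $a^*\cM\cong\cL_\varsigma\boxtimes z^{-\varsigma}\cM$. The functor $\cL_\varsigma\boxtimes(-)$ is fully faithful, because $V$ is an affine space and $\cL_\varsigma$ has rank $1$. Now apply the adjunction $(a^*,a_*)$.

\eqref{it:stalk} Suppose that $a(v,x)=L_{\lambda+\varsigma}$ and $\cF_x\neq0$. Then $x\in S_\lambda$, so Theorem~\ref{thm:mv} and the hypothesis give $x=uL_\lambda$ with $u\in U_\scO$. The element $z^{-\varsigma}vz^\varsigma u$ of $U_\scK$ fixes $L_\lambda$, so it belongs to $z^\lambda U_\scO z^{-\lambda}\subset U_\scO$. Thus $v$ fixes $L_\varsigma$, and $(v,x)=(1,L_\lambda)$. The claim follows by base change for $a_!$.

\eqref{it:support} If $\cF$ is supported on $\overline{\Gr^\lambda}$, then~\eqref{it:stalk} gives $\Phi(\cF)_{L_{\mu+\varsigma}}=0$ for all dominant $\mu\not\preceq\lambda$. For the converse, apply~\eqref{it:stalk} to each maximal dominant $\mu$ with $\cF_{L_\mu}\neq0$.
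\end{proof}

\begin{thm}[{\cite[Theorem~3.9]{bgmrr}}]
\label{thm:main}
The restriction of $\Phi$ to perverse sheaves is an equivalence of abelian categories
\[
\Phi^0:\Perv_{\GO}(\Gr)\simto\Perv_\IW(\Gr).
\]
\end{thm}

The proof occupies the rest of this section.

\subsection{Full faithfulness}

Set $Y=z^{-\varsigma}X_\varsigma$. This is a $T$-stable subvariety of $S_0$ containing $L_0$. Each $y\in Y$ can be written uniquely as $z^{-\varsigma}vz^\varsigma L_0$ with $v=\prod u_\alpha(f_\alpha)\in V$. If $\alpha$ is simple, the polynomial $f_\alpha$ is a constant, which we call $c_\alpha(y)$. Then
\begin{equation}
\label{eqn:weight}
c_\alpha(ty)=\alpha(t)\,c_\alpha(y)\qquad\text{for $t\in T$.}
\end{equation}
Let $h:Y\to\Ga$ be the sum of the $c_\alpha$ over the simple roots. For a locally closed subvariety $W\subset Y$, let $\cL_W$ be the restriction of $h^*\cL_\psi$ to $W$, extended by zero. In particular
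\[
\cL_Y=z^{-\varsigma}\Delta_\varsigma[-d]\qquad\text{and}\qquad\cL_{\{L_0\}}=\delta .
\]

\begin{lem}
\label{lem:vanishing}
If $\lambda\in\bX^\vee_+$ is nonzero, then $\mathsf{H}^i_c(Y\cap\Gr^\lambda,h^*\cL_\psi)=0$ for $i\ge d_\lambda$.
\end{lem}

\begin{proof}
Put $W=Y\cap\Gr^\lambda$ and $n=\langle\lambda,\rho\rangle$, so that $d_\lambda=2n$. If $n=0$, then $\Gr^\lambda=\{L_\lambda\}$ and $W$ is empty. So assume that $n>0$. By Theorem~\ref{thm:mv},
\begin{equation}
\label{eqn:dim}
\dim W\le\dim(S_0\cap\Gr^\lambda)\le n .
\end{equation}
Write $W_s=W\cap h^{-1}(s)$. By~\eqref{eqn:weight}, the map $(s,y)\mapsto\varsigma(s)y$ is an isomorphism $\Gm\times W_1\simto W\smallsetminus W_0$, under which $h$ becomes the first projection. So $\dim W_1\le n-1$, and by~\eqref{eqn:AS} the complex
\[
R\Gamma_c(W\smallsetminus W_0,h^*\cL_\psi)\cong R\Gamma_c(W_1,\underline\bk)[-1]
\]
lies in degrees $<2n$. It remains to prove that $\dim W_0<n$.

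If this fails, $h$ vanishes on an irreducible component $C$ of $W$ of dimension $n$. The connected group $T$ preserves $C$. By~\eqref{eqn:weight} and the linear independence of characters, every $c_\alpha$ vanishes on $C$.

For a simple root $\alpha$, let $Q_\alpha$ be the parabolic subgroup generated by $B$ and $U_{-\alpha}$. Its unipotent radical is $R_\alpha=\prod_{\beta>0,\,\beta\neq\alpha}U_\beta$. The vanishing of $c_\alpha$ gives
\[
C\ \subset\ \bigl((R_\alpha)_\scK\cdot L_0\bigr)\cap\Gr^\lambda\ \subset\ S_0\cap\Gr^\lambda .
\]
The middle set is stable under the connected group $(Q_\alpha)_\scO$, which normalizes $(R_\alpha)_\scK$ and fixes $L_0$. Hence $(Q_\alpha)_\scO\cdot C$ is an irreducible subset of $S_0\cap\Gr^\lambda$ containing $C$. By~\eqref{eqn:dim} it has the same closure as $C$. So $\overline C$ is stable under every $(Q_\alpha)_\scO$.

These groups generate $\GO$. Indeed, the subgroup they generate contains $G$ and $B_\scO$, hence also $U^-_\scO$, where $U^-$ is opposite to $U$; and the kernel of $\GO\to G$ lies in $U^-_\scO B_\scO$. It follows that $\overline C$, of dimension $n$, contains $\Gr^\lambda$, of dimension $2n$. This is a contradiction.
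\end{proof}

\begin{prop}
\label{prop:ff}
The functor $\Phi^0$ is fully faithful.
\end{prop}

\begin{proof}
Let $\cF,\cG\in\Perv_{\GO}(\Gr)$, and take $\cA$ as in Lemma~\ref{lem:adjoint}, for some $Z$ containing $Y$. Let $\Gr^\lambda\subset Z$, with $\lambda$ dominant and nonzero. Then $j_\lambda^!\cA$ is an iterated extension of shifted constant sheaves $\underline N[r]$, where $N$ is a $\bk$-module and $r\le d_\lambda$. For $i\le0$, Poincar\'e duality on the smooth variety $\Gr^\lambda$ gives
\[
\Hom_{\Db_c(\Gr^\lambda)}(\cL_{Y\cap\Gr^\lambda},\underline N[r+i])\cong\Hom\bigl(R\Gamma_c(Y\cap\Gr^\lambda,h^*\cL_\psi),\,N[r+i-2d_\lambda]\bigr).
\]
On the right, the source lies in degrees $<d_\lambda$ by Lemma~\ref{lem:vanishing}, and the target lies in degree $\ge d_\lambda$. So this group is zero. The varieties $Y\cap\Gr^\lambda$ with $\lambda\neq0$ stratify $Y\smallsetminus\{L_0\}$, and therefore
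\[
\Hom(\cL_{Y\smallsetminus\{L_0\}},\cA[i])=0\qquad\text{for $i\le0$.}
\]
The triangle $\cL_{Y\smallsetminus\{L_0\}}\to\cL_Y\to\delta\xrightarrow{+1}$ now gives $\Hom(\delta,\cA)\simto\Hom(\cL_Y,\cA)$. In other words, composition with the map $\cL_Y\star\cF\to\delta\star\cF=\cF$ is a bijection, the first one in
\[
\Hom(\cF,\cG)\simto\Hom(\cL_Y\star\cF,\cG)\simto\Hom(\Phi(\cF),\Phi(\cG)).
\]
The second one is Lemma~\ref{lem:Phi}\eqref{it:adj}, since $\cL_Y\star\cF\cong z^{-\varsigma}\Phi(\cF)[-d]$.

Both bijections are natural in $\cG$. Their composition thus has the form $f\mapsto\Phi(f)\circ e$, where $e\in\End(\Phi(\cF))$ is the image of $\mathrm{id}_\cF$. Taking $\cG=\cF$, we see that $e$ has a left inverse. As $\End(\Phi(\cF))$ is a finite $\bk$-algebra, $e$ is invertible. So $f\mapsto\Phi(f)$ is bijective.
\end{proof}

\subsection{Tilting objects in the image}

As in~\cite{jmw}, a complex is called \emph{$*$-even} if the cohomology of each of its stalks is free over $\bk$ and vanishes in odd degrees.

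\begin{lem}
\label{lem:even}
Let $P\supset I$ be a parahoric subgroup, and $q:\Fl\to\GK/P$ the projection. Then $q^*$ and $q_*$ send $*$-even Iwahori--Whittaker complexes to $*$-even Iwahori--Whittaker complexes.
\end{lem}

\begin{proof}
This is clear for $q^*$. Let $\cM\in\Db_\IW(\Fl)$ be $*$-even. By equivariance it suffices to examine the stalk $(q_*\cM)_y=R\Gamma_c(q^{-1}(y),\cM)$ at a $T$-fixed point $y$. In case (a) of~\S\ref{ss:IW} it is zero.

Consider case (b). The fibre $q^{-1}(y)$ is the flag variety of a reductive group. The $J_y$-orbits in it are its Bruhat cells; they are affine spaces, with connected stabilizers. Since $\chi$ vanishes on $J_y$, the cohomology sheaves of $\cM$ are constant along these cells. So the compactly supported cohomology of $\cM$ on each cell is free and even. By the long exact sequences for the filtration by cells, the same holds on the whole fibre.
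\end{proof}

\begin{prop}
\label{prop:tilting}
For each $\lambda\in\bX^\vee_+$, the image of $\Phi^0$ contains a tilting object $\cT_\lambda$ which is supported on $\overline{X_{\lambda+\varsigma}}$ and agrees with $\Delta_{\lambda+\varsigma}$ on $X_{\lambda+\varsigma}$.
\end{prop}

\begin{proof}
Choosing a reduced expression, write the Schubert variety $\overline{\Gr^\lambda}=\overline{X_\lambda}$ as $P_1\cdots P_r\cdot x$. Here the $P_i\supset I$ are parahoric subgroups attached to affine simple reflections, and $x\in\Gr$ is fixed by $I$. Let $q_i:\Fl\to\GK/P_i$ be the projections, and define $\pi,\pi':\Fl\to\Gr$ by $\pi(gI)=gL_0$ and $\pi'(gI)=gx$. These maps are smooth, proper and $\GK$-equivariant. Lemma~\ref{lem:even} applies to all of them, since the stabilizer of $x$ is also a parahoric subgroup containing $I$. Set
\[
\Theta=\pi'_*\circ(q_r^*q_{r*})\circ\cdots\circ(q_1^*q_{1*})\circ\pi^*,\qquad\cE=\Theta(\delta)[d_\lambda]\in\Db_{\GO}(\Gr).
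\]
We claim that $\cT_\lambda=\Phi^0(\pH^0\cE)\cong\pH^0\Phi(\cE)$ has the required properties.

By base change $\Theta(\delta)\cong f_*\underline\bk$, where $f$ is the surjective Bott--Samelson map
\[
\GO\times^IP_1\times^I\cdots\times^IP_r/I\to\overline{\Gr^\lambda},\qquad[g,p_1,\dots,p_r]\mapsto gp_1\cdots p_rx .
\]
The sheaf $\mathcal{H}^0(f_*\underline\bk)$ is constant on $\Gr^\lambda$. Its module of sections there is $\bk$, because $f^{-1}(\Gr^\lambda)$ is open in an irreducible variety. So $\pH^0\cE$ is supported on $\overline{\Gr^\lambda}$ and restricts to $\underline\bk[d_\lambda]$ on $\Gr^\lambda$. The assertions about the support and the restriction of $\cT_\lambda$ follow from Lemma~\ref{lem:Phi}\eqref{it:stalk}--\eqref{it:support}.

The formula $a_!(\cL_\varsigma[d]\boxtimes-)$ in~\eqref{eqn:Phi} makes sense on every $\GK/P$, and by base change it commutes with each factor of $\Theta$. Hence
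\[
\Phi(\cE)\cong\Theta(\Delta_\varsigma[-d])\,[d_{\lambda+\varsigma}].
\]
The complex $\Theta(\Delta_\varsigma[-d])$ is $*$-even by Lemma~\ref{lem:even}. It is nonzero only on orbits $X_\mu$ with $\mu\in\bX^\vee_{++}$ and $\mu\preceq\lambda+\varsigma$, and for these $d_\mu\equiv d_{\lambda+\varsigma}\pmod2$. Filtering by orbits, we find that $\Phi(\cE)$ is an iterated extension of \emph{even} shifts of standard objects.

Verdier duality commutes with $\Theta$ up to an even shift, and by~\eqref{eqn:clean} it takes $\Delta_\varsigma$ to the analogous object for $\psi^{-1}$. So the previous paragraph also applies to the dual of $\Phi(\cE)$. Dualizing back, $\Phi(\cE)$ is an iterated extension of even shifts of costandard objects.

In either description, all the complexes that occur have zero perverse cohomology in odd degrees. The long exact sequences of perverse cohomology therefore break into short exact sequences. Thus $\pH^0\Phi(\cE)$ has a standard and a costandard filtration.
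\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:ff}, only essential surjectivity remains. Let $\mathsf{T}\subset\Perv_\IW(\Gr)$ be the full subcategory of finite direct sums of the objects $\cT_\lambda$. The realization functor of~\cite[\S 3.1]{bbd} gives a triangulated functor
\[
\mathrm{real}:K^{\mathrm{b}}(\mathsf{T})\to\Db\Perv_\IW(\Gr)\to\Db_\IW(\Gr),
\]
which is the identity on $\mathsf{T}$ and satisfies $\pH^0(\mathrm{real}(\cT^\bullet))\cong H^0(\cT^\bullet)$. By~\eqref{eqn:orthogonal} we have $\Hom(\cT,\cT'[n])=0$ for $\cT,\cT'\in\mathsf{T}$ and $n\neq0$. So $\mathrm{real}$ is fully faithful, and its essential image is a triangulated subcategory.

Finitely generated $\bk$-modules have finite free resolutions. Hence each object of $\Db_\IW(\Gr)$ lies in the triangulated subcategory generated by the $\Delta_\mu$ with $X_\mu$ in its support. The cone of the adjunction map $\Delta_{\lambda+\varsigma}\to\cT_\lambda$ is supported on orbits of dimension $<d_{\lambda+\varsigma}$. By induction on $d_\mu$, the essential image of $\mathrm{real}$ contains every $\Delta_\mu$, so it is all of $\Db_\IW(\Gr)$.

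Any $\cM\in\Perv_\IW(\Gr)$ is therefore isomorphic to $H^0(\cT^\bullet)$ for a bounded complex $\cT^\bullet$ in $\mathsf{T}$. Since $\Phi^0$ is fully faithful, $\cT^\bullet\cong\Phi^0(\cF^\bullet)$ for a complex $\cF^\bullet$ in $\Perv_{\GO}(\Gr)$. Since $\Phi^0$ is exact, $\cM\cong\Phi^0(H^0(\cF^\bullet))$. \qed

\section{Application to standard and costandard objects}

For $\lambda\in\bX^\vee_+$ put $\cJ_!(\lambda)=\pH^0(j_{\lambda!}\underline\bk[d_\lambda])$ and $\cJ_*(\lambda)=\pH^0(j_{\lambda*}\underline\bk[d_\lambda])$. The following isomorphisms are obtained in~\cite{bgmrr} in the course of the proof of the equivalence, and are used in the applications given there.

\begin{cor}
\label{cor:standard}
We have $\Phi^0(\cJ_!(\lambda))\cong\Delta_{\lambda+\varsigma}$ and $\Phi^0(\cJ_*(\lambda))\cong\nabla_{\lambda+\varsigma}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:Phi}\eqref{it:support}, $\Phi^0$ identifies the subcategory of objects supported on $\overline{\Gr^\lambda}$ with that of objects supported on $\overline{X_{\lambda+\varsigma}}$. By Lemma~\ref{lem:Phi}\eqref{it:stalk}, it matches the functors
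\[
s(\cF)=H^{-d_\lambda}(\cF_{L_\lambda})\qquad\text{and}\qquad s'(\cM)=H^{-d_{\lambda+\varsigma}}(\cM_{L_{\lambda+\varsigma}})
\]
on these subcategories. Adjunction gives $s\cong\Hom(\cJ_!(\lambda),-)$ and $s'\cong\Hom(\Delta_{\lambda+\varsigma},-)$. Likewise $\cJ_*(\lambda)$ represents $\Hom_\bk(s(-),\bk)$, and $\nabla_{\lambda+\varsigma}$ represents $\Hom_\bk(s'(-),\bk)$. Both claims follow from Yoneda's lemma.
\end{proof}

\begin{rmk}
Suppose that $\bk$ is a field. Because the $X_\mu$ are affine spaces, $\Perv_\IW(\Gr)$ is a highest weight category, by the argument of~\cite[\S 3.3]{bgs}. Theorem~\ref{thm:main} and Corollary~\ref{cor:standard} then reprove the known fact that $\Perv_{\GO}(\Gr)$ is a highest weight category, with standard objects $\cJ_!(\lambda)$ and costandard objects $\cJ_*(\lambda)$.
\end{rmk}

\end{document}
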